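\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[A short proof for the upper tail of star counts]{A short proof of the upper tail asymptotics for star counts in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the number of $r$-stars in $\G(n,p)$. We give a short elementary proof of the theorem of Akhmejanova and \v{S}ileikis on the asymptotics of $\log\prob{X\ge(1+\eps)\E X}$, in the whole range $p\to0$, $\E X\to\infty$. The main step is a coupling under which independent Poisson variables dominate the degrees, except on an event that is negligible even on the large deviation scale.
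\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $r\ge2$ and a constant $\eps>0$. If $d_1,\dots,d_n$ are the degrees of the binomial random graph $\G(n,p)$, then the number of copies of the star $K_{1,r}$ in this graph and its expectation are
\[
X=\sum_{i=1}^n\binom{d_i}{r},\qquad \mu:=\E X=n\binom{n-1}{r}p^r .
\]
This note concerns the rate at which $\prob{X\ge(1+\eps)\mu}$ decays when $p\to0$ and $\mu\to\infty$, which is the star case of the upper tail problem of Janson and Ruci\'nski~\cite{JR}.

The order of magnitude of the log-probability was found by \v{S}ileikis and Warnke~\cite{SW}. Two mechanisms compete. The surplus stars may be scattered over the graph, as they would be if $X$ were Poisson. Then a surplus of $t\mu$ costs about $\phi(t)\mu$ in the exponent, where
\[
\phi(t):=(1+t)\log(1+t)-t,\qquad t\ge0 .
\]
Alternatively, they may be centred at a few vertices of very large degree. The method of Harel, Mousset and Samotij~\cite{HMS} gives the asymptotics for $\mu\ll\log^{r/(r-1)}n$, where the first mechanism wins (see~\cite{BK}), and Cook, Dembo and Pham~\cite{CDP} obtained them for $p\gg n^{-1/r}$, where the second one does. Akhmejanova and \v{S}ileikis~\cite{AS} completed the picture, including the transition window in which the two mechanisms mix. Below $\{x\}=x-\floor{x}$.

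\begin{theorem}[\cite{AS}]\label{thm:main}
Fix $r\ge2$ and $\eps>0$. Put $\psi_r(\delta):=r^{-1}(r!\delta)^{1/r}$, $I_r(0,\eps):=\phi(\eps)$ and
\[
I_r(c,\eps):=\min_{\delta\in[0,\eps]}\left(\phi(\eps-\delta)+\psi_r(\delta)c^{1/r-1}\right),\qquad c>0 .
\]
If $p\to0$ and $\mu\to\infty$, then $-\log\prob{X\ge(1+\eps)\mu}$ is asymptotic to
\begin{equation}\label{eq:main}
\begin{cases}
I_r(c,\eps)\mu &\text{if }\mu/\log^{r/(r-1)}n\to c\in[0,\infty),\\
\psi_r(\eps)\mu^{1/r}\log n &\text{if }\log^{r/(r-1)}n\ll\mu\ll n^r,\\
\frac1r\left(\{\eps\rho\}^{1/r}+\floor{\eps\rho}\right)n\log n &\text{if }\mu/\binom nr\to\rho\in(0,\infty),\\
\eps n^2p^r\log\frac1p &\text{if }\mu\gg n^r .
\end{cases}
\end{equation}
\end{theorem}

In~\cite{AS} the theorem is proved for $\mu\gg\log n$, and smaller $\mu$ are covered by an appeal to~\cite{HMS}. Our purpose is to give a simpler proof, which needs no such distinction. It uses only standard properties of the Poisson distribution, Stirling's formula, and the inequalities of Markov, Chebyshev and Harris.

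\subsection{Comparison with earlier proofs}
For $p$ close to $n^{-1-1/r}$, Akhmejanova and \v{S}ileikis pass to independent binomial variables through an asymptotic formula for the number of graphs with given degrees. For larger $p$ they argue in the graph itself, using a concentration inequality of Warnke. Their proof also involves a union bound over the sizes of the large degrees, negative association, and an analysis of the minimizers in the definition of $I_r$. None of these steps is needed here.

Basak and Karmakar~\cite{BK} obtained~\eqref{eq:main} outside the window $c\in(0,\infty)$ by extending the machinery of~\cite{HMS,BB}. Cohen Antonir, Harel, Mousset and Samotij~\cite{CHMS} expressed the rate above that window by a variational problem, for a class of graphs that includes stars. These two papers treat many graphs other than stars, whereas our argument depends on $X$ being a function of the degrees.

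\subsection{Plan of the proof}
Doubling, or even slightly increasing, the total number of edges costs order $n^2p$ in the exponent, which is far more than~\eqref{eq:main}. We can therefore afford to inflate the average degree by a factor $1+o(1)$. In Section~\ref{s:reduction} we show that, after this inflation, independent Poisson variables dominate the degrees throughout the range $p\to0$. In Section~\ref{s:iid} we bound the small and the large values of these variables jointly by an exponential moment. Section~\ref{s:lower} gives two direct constructions for the lower bound, and Section~\ref{s:proof} puts the pieces together.

We retain from~\cite{AS} the idea of comparing the degrees with independent variables, the split into small and large values, the convexity estimate for the large ones, the discretization of $\delta$, and the planting of large degrees. The coupling is built on the classical multigraph with uniformly random endpoints (see~\cite{JKLP}) and is close in spirit to Kim's Poisson cloning model~\cite{Kim}. Truncation followed by an exponential moment is the usual approach to sums with stretched exponential tails, where a similar transition occurs; see~\cite{BKLP}.

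\section{Preliminaries}\label{s:prelim}

Limits are taken as $n\to\infty$, which we assume to be large, and implicit constants may depend on all fixed parameters. From now on $p\to0$ and $\mu\to\infty$.

\subsection{A subadditive function}
Let $h(x):=\floor{x}+\{x\}^{1/r}$ for $x\ge0$. This function is continuous and increasing, equals $x^{1/r}$ on $[0,1]$, and lies between $x$ and $2x$ on $[1,\infty)$. Moreover,
\begin{equation}\label{eq:subadd}
h(x+y)\le h(x)+h(y),\qquad x,y\ge0 .
\end{equation}
Indeed, since $h(x+1)=h(x)+1$, we may assume $x,y<1$. Concavity of $t\mapsto t^{1/r}$ then shows that $x^{1/r}+y^{1/r}$ is at least $(x+y)^{1/r}$ if $x+y\le1$, and at least $1+(x+y-1)^{1/r}$ otherwise.

\subsection{The cost of large degrees}
Define
\[
Q:=\min\{n^{1/r},1/p\},\qquad M:=npQ\asymp\min\{\mu^{1/r},n\},
\]
both of which tend to infinity, and
\[
\Psi(\delta):=h\left(\delta\mu\big/\tbinom nr\right)n\log Q,\qquad\delta\ge0 .
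\]
It will turn out that $M$ is the order of the relevant large degrees, that each of their edges costs about $\log Q$, and that $\Psi(\delta)$ is the cost of creating $\delta\mu$ stars with them. Since $\mu/\binom nr\sim np^r$, for every constant $\delta>0$ we have
\begin{equation}\label{eq:Psi_order}
\Psi(\delta)\asymp n^2p\,Q^{1-r}\log Q\asymp\mu M^{1-r}\log Q\to\infty
\end{equation}
and
\begin{equation}\label{eq:Psi_asymp}
\Psi(\delta)\sim
\begin{cases}
\psi_r(\delta)\mu^{1/r}\log n &\text{if }\mu\ll n^r,\\
\frac1r h(\delta\rho)\,n\log n &\text{if }\mu/\binom nr\to\rho\in(0,\infty),\\
\delta n^2p^r\log\frac1p &\text{if }\mu\gg n^r .
\end{cases}
\end{equation}

\subsection{Two cases}
We call the first line of~\eqref{eq:main} \emph{Case (i)}. Here $M=n^{o(1)}$, $Q=n^{1/r}$ and $np\to0$. By~\eqref{eq:Psi_asymp}, the limit $J(\delta):=\lim\Psi(\delta)/\mu$ exists in $[0,\infty]$. We have $J(0)=0$, while for $\delta>0$ the limit is $\psi_r(\delta)c^{1/r-1}$ if $c>0$ and $\infty$ if $c=0$. Hence, for every $c\ge0$,
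\begin{equation}\label{eq:I}
I_r(c,\eps)=\min_{\delta\in[0,\eps]}\left(\phi(\eps-\delta)+J(\delta)\right)\in(0,\infty).
\end{equation}

The other three lines of~\eqref{eq:main} form \emph{Case (ii)}. Here $M^{r-1}\gg\log n$. By~\eqref{eq:Psi_asymp}, the expression in~\eqref{eq:main} is asymptotic to $\Psi(\eps)$, and
\begin{equation}\label{eq:cont}
\lim_{\delta\to\eps}\ \lim_{n\to\infty}\Psi(\delta)/\Psi(\eps)=1 .
\end{equation}

\section{Reduction to i.i.d.\ Poisson variables}\label{s:reduction}

We use the splitting property of the Poisson distribution: if a Poisson number of items are sorted into classes independently and with the same probabilities, then the sizes of the classes are independent Poisson variables.

\begin{lemma}\label{lem:coupling}
Let $p\in(0,1)$, $z>1$ and $q:=-\log(1-p)$. One can couple $\G(n,p)$ with independent Poisson variables $\xi_1,\dots,\xi_n$ of mean $\lambda:=z^3nq$ so that
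\[
\prob{d_i>\xi_i\text{ for some }i}\le\exp\left(-(z-1)^2n^2p\right).
\]
\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be uniform elements of $[n]$, and let $T$ and $S$ be Poisson with means $n^2q/2$ and $n\lambda$, all independent. Join distinct vertices $i$ and $j$ if $\{u_{2t-1},u_{2t}\}=\{i,j\}$ for some $t\le T$. The numbers of such $t$ for different pairs are independent Poisson variables of mean $q$. As $1-\e^{-q}=p$, the resulting graph is $\G(n,p)$.

Let $\xi_i$ be the number of times $i$ occurs among $u_1,\dots,u_S$. These variables are independent and Poisson with mean $\lambda$. Since $d_i$ is at most the number of times $i$ occurs among $u_1,\dots,u_{2T}$, we have $d_i\le\xi_i$ for all $i$ unless $2T>S$. Finally,
\begin{align*}
\prob{2T>S}\le\E z^{2T}\,\E z^{-S}
&=\exp\left(\tfrac12n^2q(z^2-1)-n^2qz^2(z-1)\right)\\
&=\exp\left(-n^2q(z-1)^2(z+\tfrac12)\right),
\end{align*}
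and $q\ge p$.
\end{proof}

We apply the lemma with $z:=1+1/\log Q$. Then $np\le\lambda\sim np$, so that $n\lambda^r/r!\sim\mu$. By~\eqref{eq:Psi_order}, the exponent $(z-1)^2n^2p=n^2p/\log^2Q$ is $\omega(\Psi(\eps))$. Since also $d_i\le n$, we conclude that
\begin{equation}\label{eq:reduction}
\prob{X\ge(1+\eps)\mu}\le\prob{Y\ge(1+\eps)\mu}+\e^{-\omega(\Psi(\eps))},
\end{equation}
where $Y:=\sum_{i=1}^n\binom{\min\{\xi_i,n\}}{r}$.

\section{Upper tail for i.i.d.\ Poisson variables}\label{s:iid}

Fix a constant $0<\eta<\min\{\eps,1/2\}$ and define the cutoff
\[
R:=\lambda Q^{1-\eta}+2r/\eta=O(MQ^{-\eta}+1).
\]
With $g(k):=\binom kr\ind{k\le R}$, we have $Y\le Y'+Y''$, where
\[
Y':=\sum_{i=1}^ng(\xi_i),\qquad Y'':=\sum_{i:\,\xi_i>R}\binom{\min\{\xi_i,n\}}{r}.
\]
Write $\xi:=\xi_1$ and $F(a):=\E\e^{ag(\xi)}$ for $a\ge0$, so that $\E\e^{aY'}=F(a)^n$.

\subsection{Small values}
The proof of part (b) below is the standard argument for a bounded size bias coupling; compare~\cite{GG,AB}.

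\begin{lemma}\label{lem:small}
\textup{(a)} In Case \textup{(i)}, $F(a)^n\le\exp\left((\e^a-1+o(1))\mu\right)$ for every constant $a\ge0$.

\textup{(b)} In Case \textup{(ii)}, $\prob{Y'\ge(1+\eta)\mu}\le\e^{-\omega(\Psi(\eps))}$.
\end{lemma}

\begin{proof}
(a) Here $R=O(1)$ and $\lambda\to0$, so
\[
\log F(a)\le F(a)-1=\sum_{r\le k\le R}\left(\e^{a\binom kr}-1\right)\e^{-\lambda}\frac{\lambda^k}{k!}\le(\e^a-1)\frac{\lambda^r}{r!}+O(\lambda^{r+1}).
\]
Multiply by $n$.

(b) Let $D:=rR^{r-1}$. Then $g(k+r)\le g(k)+D$ for all $k\ge0$: if $k+r>R$ the left-hand side is zero, and otherwise $g(k+r)-g(k)=\sum_{j=k}^{k+r-1}\binom{j}{r-1}\le D$. The Poisson identity $\E\binom{\xi}{r}f(\xi)=\frac{\lambda^r}{r!}\E f(\xi+r)$ now gives
\[
F'(a)\le\E\binom{\xi}{r}\e^{ag(\xi)}=\frac{\lambda^r}{r!}\,\E\e^{ag(\xi+r)}\le\frac{\lambda^r}{r!}\,\e^{aD}F(a).
\]
Integrating $F'/F$, we get $n\log F(a)\le\frac{n\lambda^r}{r!}(\e^{aD}-1)/D$. Markov's inequality with $a=\log(1+\eta)/D$ yields
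\[
\prob{Y'\ge(1+\eta)\mu}\le\e^{-a(1+\eta)\mu}F(a)^n\le\exp\left(-(\phi(\eta)+o(1))\mu/D\right).
\]
As $M^{r-1}\gg\log n\ge\log Q$, we have $D=O(M^{r-1}Q^{-\eta}+1)\ll M^{r-1}/\log Q$. Hence $\mu/D\gg\Psi(\eps)$ by~\eqref{eq:Psi_order}.
\end{proof}

\subsection{Large values}
The next bound holds in both cases.

\begin{lemma}\label{lem:large}
For large $n$ and all $a,s,\delta\ge0$,
\[
\prob{Y'\ge s,\ Y''\ge\delta\mu}\le F(a)^n\exp\left(2-as-(1-2\eta)\Psi(\delta)\right).
\]
\end{lemma}

\begin{proof}
Let $B:=\sum_i\xi_i\ind{\xi_i>R}$ and $b:=(1-2\eta)\log Q$. Since $\binom kr/\binom nr\le(k/n)^r$ for $0\le k\le n$, monotonicity of $h$ and~\eqref{eq:subadd} imply
\[
h\left(Y''\big/\tbinom nr\right)\le\sum_{i:\,\xi_i>R}h\left(\min\{\xi_i/n,1\}^r\right)\le B/n .
\]
Thus $Y''\ge\delta\mu$ forces $bB\ge(1-2\eta)\Psi(\delta)$. By Markov's inequality, it suffices to show that $\E\e^{aY'+bB}\le\e^2F(a)^n$.

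For an integer $k>R$, the bounds $k!\ge(k/\e)^k$ and $k\ge\lambda Q^{1-\eta}$ give
\[
\e^{bk}\,\prob{\xi=k}\le\left(\e^{b+1}\lambda/k\right)^k\le\left(\e Q^{-\eta}\right)^k\le Q^{-\eta k/2}.
\]
Here $Q^{\eta/2}\ge2$, and we claim that $Q^{\eta R/2}\ge n$. If $Q=n^{1/r}$, this follows from $R\ge2r/\eta$. Otherwise $p>n^{-1/r}$, and it follows from $R\ge np\ge\sqrt n$. Summing a geometric series and using $F(a)\ge1$, we obtain
\[
\E\exp\left(ag(\xi)+b\,\xi\ind{\xi>R}\right)\le F(a)+\sum_{k>R}Q^{-\eta k/2}\le F(a)\left(1+\frac2n\right).
\]
Raising this to the power $n$ completes the proof.
\end{proof}

\section{Lower bounds}\label{s:lower}

Given an integer $m\le n$, let $\hat X$ denote the number of $r$-stars in $\G(m,p)$.

\subsection{Planting large degrees}

\begin{lemma}\label{lem:hubs}
For all constants $\delta\ge0$ and $\eta>0$ there is $m\sim n$ such that
\[
\prob{X\ge(1+\eps)\mu}\ge\e^{-(1+o(1))\Psi(\delta)}\,\mathbb{P}\bigl(\hat X\ge(1+\eps-\delta+\eta)\mu\bigr).
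\]
\end{lemma}

\begin{proof}
For $\delta=0$ take $m=n$. Otherwise let $x:=\delta\mu/\binom nr$, $k:=\ceil{x}=o(n)$ and $m:=n-k$. Write $x=x_1+\dots+x_k$ with $x_1=\dots=x_{k-1}=1$ and $x_k\in(0,1]$, and put $s_i:=\lceil x_i^{1/r}m\rceil\le m$. Since $n\min\{1,x^{1/r}\}\asymp M$ and $k\le x+1$, we have
\[
s_i=O(M),\qquad\sum_is_i\le nh(x)+1,\qquad kM=O(nh(x)),\qquad kM^r=O(\mu).
\]
Let $\cA$ be the event that every $i\in[k]$ has exactly $s_i$ neighbours outside $[k]$. On $\cA$, the number of stars centred in $[k]$ is at least
\[
\sum_i\binom{s_i}{r}\ge\frac{xm^r}{r!}-O(kM^{r-1})=(\delta-o(1))\mu .
\]
The graph induced on $[n]\setminus[k]$ is a copy of $\G(m,p)$ independent of $\cA$, so it remains to estimate $\prob{\cA}$. We have $\prob{\Bin(m,p)=s_i}\ge(mp/s_i)^{s_i}\e^{-2np}$, where $s_i/(mp)=O(Q)$ and $np=M/Q$. By independence,
\[
-\log\prob{\cA}\le(\log Q+O(1))\sum_is_i+2kM/Q\le(1+o(1))\Psi(\delta).\qedhere
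\]
\end{proof}

\subsection{The rest of the graph}
Harris's inequality~\cite{Harris} states that the probability of an intersection of decreasing events in $\G(m,p)$ is at least the product of their probabilities. Its use in part (b), together with disjoint copies, is standard; compare~\cite{DK,SW}.

\begin{lemma}\label{lem:bulk}
Let $m\sim n$ and let $t>0$ be constant.

\textup{(a)} We have $\mathbb{P}(\hat X\ge(1-t)\mu)\to1$.

\textup{(b)} If $np\to0$, then $\mathbb{P}(\hat X\ge(1+t)\mu)\ge\e^{-(\phi(t)+o(1))\mu}$.
\end{lemma}

\begin{proof}
(a) Two stars with $j\ge1$ common edges have at least $j+1$ common vertices. Therefore
\[
\Var\hat X=O\Bigl(\sum_{j=1}^rn^{2r+1-j}p^{2r-j}\Bigr)=O\left(\mu^2(1/n+1/\mu)\right)=o(\mu^2).
\]
As $\E\hat X\sim\mu$, Chebyshev's inequality applies.

(b) Let $k:=\ceil{(1+t)\mu}=o(n)$. The number of families of $k$ vertex-disjoint $r$-stars in $K_m$ is
\[
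\frac{m!}{(m-(r+1)k)!\,k!\,r!^k}=\frac{(\mu/p^r)^k}{k!}\,\e^{o(\mu)} .
\]
For each family, consider the event that its members are components of $\G(m,p)$ and that the remaining vertices span no $r$-star. These events are disjoint, and each implies $\hat X=k$. The remaining vertices carry at most $\mu/p^r$ potential stars, so by Harris's inequality each event has probability at least
\[
p^{rk}(1-p)^{(r+1)kn}(1-p^r)^{\mu/p^r}=p^{rk}\e^{-\mu+o(\mu)} .
\]
Hence $\mathbb{P}(\hat X=k)\ge\e^{-\mu+o(\mu)}\mu^k/k!$, which is $\e^{-(\phi(t)+o(1))\mu}$ by Stirling's formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Write $P:=\prob{X\ge(1+\eps)\mu}$ and fix $\eta$ as in Section~\ref{s:iid}.

\medskip
\textbf{Case (i).} For the upper bound, fix an integer $\ell\ge1$. For $0\le j<\ell$ put
\[
\delta_j:=j\eps/\ell,\qquad t_j:=\eps-\delta_j-\eps/\ell\ge0 .
\]
Suppose that $Y\ge(1+\eps)\mu$, and take the largest $j<\ell$ with $Y''\ge\delta_j\mu$. Then $Y'\ge s_j$, where $s_j:=(1+t_j)\mu$ for $j<\ell-1$ and $s_{\ell-1}:=0$. Apply Lemmas~\ref{lem:large} and~\ref{lem:small}(a) with $a=\log(1+t_j)$, noting that $a=0$ when $j=\ell-1$. This gives
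\[
\prob{Y\ge(1+\eps)\mu}\le\sum_{j=0}^{\ell-1}\exp\left(-\phi(t_j)\mu-(1-2\eta)\Psi(\delta_j)+o(\mu)\right).
\]
Since $\phi'\le\eps$ on $[0,\eps]$, we have $\phi(t_j)\ge\phi(\eps-\delta_j)-\eps^2/\ell$. The error term in~\eqref{eq:reduction} is $\e^{-\omega(\mu)}$, because $J(\eps)>0$. So~\eqref{eq:I} yields
\[
\liminf\frac{-\log P}{\mu}\ge(1-2\eta)I_r(c,\eps)-\frac{\eps^2}{\ell}.
\]

For the lower bound, let $\delta$ attain the minimum in~\eqref{eq:I}. Lemma~\ref{lem:hubs} and Lemma~\ref{lem:bulk}(b) with $t=\eps-\delta+\eta$ give
\[
\limsup\frac{-\log P}{\mu}\le\phi(\eps-\delta+\eta)+J(\delta).
\]
Letting $\ell\to\infty$ and $\eta\to0$, we obtain $-\log P\sim I_r(c,\eps)\mu$.

\medskip
\textbf{Case (ii).} By~\eqref{eq:reduction}, Lemma~\ref{lem:small}(b), and Lemma~\ref{lem:large} with $a=s=0$,
\begin{align*}
P&\le\prob{Y'\ge(1+\eta)\mu}+\prob{Y''\ge(\eps-\eta)\mu}+\e^{-\omega(\Psi(\eps))}\\
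&\le\e^{2-(1-2\eta)\Psi(\eps-\eta)}+\e^{-\omega(\Psi(\eps))} .
\end{align*}
In the other direction, Lemma~\ref{lem:hubs} with $\delta=\eps+2\eta$ and Lemma~\ref{lem:bulk}(a) with $t=\eta$ give
\[
P\ge\e^{-(1+o(1))\Psi(\eps+2\eta)} .
\]
Letting $\eta\to0$ and using~\eqref{eq:cont}, we obtain $-\log P\sim\Psi(\eps)$. By~\eqref{eq:Psi_asymp}, this proves the last three lines of~\eqref{eq:main}.\qed

\end{document}
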